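\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}

\title[Uniform smoothing estimates]{Smoothing estimates for the Landau-Fermi-Dirac equation with Coulomb potential, uniform in the quantum parameter}
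\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: Landau-Fermi-Dirac equation, Landau equation, regularization, semiclassical limit, Fisher information. 2020 Mathematics Subject Classification: 35B45, 35B65, 35K55, 82C40, 82D10.}

\begin{document}

\begin{abstract}
We prove that solutions of the homogeneous Landau-Fermi-Dirac equation with Coulomb potential satisfy $\|f(t)\|_{L^\infty}\le C(1+t^{-3/2}\log^p(e+1/t))$ for all $t>0$. Here $p$ is absolute, and $C$ depends on the initial mass, energy and entropy but not on the quantum parameter. The exponent $3/2$ is optimal. The estimate includes the classical Landau equation, for which the rate is also new. As consequences we obtain global solutions, smooth in velocity, without any moment beyond the energy, and compactness of all velocity derivatives in the semiclassical limit.
\end{abstract}
\maketitle

\section{Introduction}

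The velocity distribution $f(t,v)$ of a spatially homogeneous gas of charged fermions is governed by the Landau-Fermi-Dirac equation
\begin{equation}\label{LFD}
\partial_t f=\nabla\cdot\big(A[F]\nabla f-F\nabla a[f]\big),\qquad F:=f(1-\eps f),\qquad v\in\R^3,
\end{equation}
with coefficients
\[
A[g]=K*g,\qquad a[g]=\frac1{4\pi|\cdot|}*g,\qquad K(z)=\frac{\Pi(z)}{8\pi|z|},\qquad \Pi(z)=\Id-\frac{z\otimes z}{|z|^2}.
\]
The number $\eps\ge0$ is the quantum parameter, and $\eps=0$ gives the classical Landau-Coulomb equation. For $\eps>0$ solutions obey the Pauli bound $0\le f\le1/\eps$.

Golding, Gualdani and Zamponi \cite{GGZ} used this bound to construct global solutions for data with three moments, and proved smoothness for data with twelve. Their estimates degenerate as $\eps\to0$, and they left open whether uniform ones exist. Uniform estimates are known for hard and moderately soft potentials \cite{ABL,ABDL}. The Coulomb case is still listed as open by Golding and Henderson \cite{GH}, who treat the inhomogeneous equation at fixed $\eps$. Sampaio \cite{Sa} justified the limit $\eps\to0$ in the inhomogeneous setting, at the level of renormalized solutions.

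For $\eps=0$, Guillen and Silvestre \cite{GS} excluded blow-up by proving that the Fisher information decreases. Rough data with additional moments were treated in \cite{GGL,DGGL,Ji1}. Most recently, Xu \cite{Xu} showed that smooth, rapidly decaying solutions are bounded on $[\tau,T]$ in terms of $\tau$, $T$, mass, energy and entropy alone. That theorem gives no rate as $\tau\to0$, and existence for general data of finite energy and entropy is not pursued there. For $\eps>0$ no monotone Fisher information is known for \eqref{LFD}; see \cite{Zhu} for related models.

We recall two structural facts. First, \eqref{LFD} conserves mass, momentum and energy, and decreases the entropy
\[
H_\eps[f]=\int\beta(f)\,dv,\qquad \beta(s)=\int_0^s\log\frac{r}{1-\eps r}\,dr,\qquad s\log s-s\le\beta(s)\le s\log s .
\]
We write $h=\beta'(f)$, so that $\nabla f=F\nabla h$. The entropy used in \cite{GGZ} is $H_\eps[f]+\log\eps\int f$, which is negative exactly when $F\not\equiv0$. Second, for $\rho,\tau>0$ the function
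\begin{equation}\label{scaling}
\tau f(t_0+\tau t,\,v_0+\rho v)
\end{equation}
solves \eqref{LFD} with parameter $\eps/\tau$. We call it the \emph{rescaling by $(\rho,\tau)$} around $(t_0,v_0)$. It multiplies masses by $\tau\rho^{-3}$, and the coefficients $A$ and $a$ by $\tau\rho^{-2}$.

\subsection{Main Results}
For $E\ge1$, let $\cA_\eps(E)$ be the set of functions $f_{in}$ such that
\[
0\le f_{in}\le\frac1\eps,\qquad f_{in}(1-\eps f_{in})\not\equiv0,\qquad \int f_{in}\ge\frac1E,\qquad \int f_{in}\big(\brak v^2+\log_+f_{in}\big)\le E .
\]
A \emph{solution} with datum $f_{in}$ is a weakly continuous map $f:[0,\infty)\to L^1(\R^3)$ with $f(0)=f_{in}$, $0\le f\le1/\eps$ and $\nabla f\in L^2_{loc}((0,\infty)\times\R^3)$, which satisfies \eqref{LFD} in distributions, conserves mass, momentum and energy, and has $H_\eps[f(t)]\le H_\eps[f_{in}]$. When $\eps=0$ we also require $f\in L^\infty_{loc}((0,\infty);L^\infty(\R^3))$.

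\begin{theorem}\label{thm_bound}
There is an absolute constant $p$ such that, for every $\eps\ge0$, every solution with datum in $\cA_\eps(E)$ satisfies
\begin{equation}\label{main}
\|f(t)\|_{L^\infty}\le C(E)\Big(1+t^{-3/2}\log^p(e+1/t)\Big),\qquad t>0.
\end{equation}
More precisely, $f(t,v)\le C(E)\big(t^{-1}+\brak v^{-1/2}t^{-3/2}\big)\log^p(e+1/t)$ for $0<t\le1$. The constant $C(E)$ does not depend on $\eps$.
\end{theorem}

The proof is local in velocity. Its three basic tools are variants of known ones.
\begin{itemize}
\item De Giorgi iteration for truncated entropies comes from Golse, Gualdani, Imbert and Vasseur \cite{GGIV}, and was localized in \cite{GIJV,Xu}.
\item Our Nash-type inequality is a version of Xu's mixed Nash inequality \cite{Xu} that allows saturated densities. It recovers a missing direction of diffusion from the entropy dissipation, in the spirit of \cite{De}.
\item Our local Fisher information estimate rests on the computation of \cite{GS}. As in \cite{Xu}, the weight is compared with one that is constant on collision spheres.
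\end{itemize}

Two further arguments are needed. The Fisher estimate tolerates the quantum terms only where $f$ is already far below $1/\eps$, and saturated regions could enter through the boundary of the cutoff. We show that, outside a controlled number of short time intervals, a spherical shell on which $f$ is bounded keeps them out. Regular shells play a similar role for the Navier-Stokes equations \cite{CKN,Tao}. This yields a polynomial bound with a large exponent. We then reach the exponent $3/2$ by an induction on scales: whenever mass accumulates near a point, part of it is spread out and supplies a stronger diffusion at the next scale.

The bound \eqref{main} removes the additional moments from the existence theory.

\begin{theorem}\label{thm_existence}
Let $\eps\ge0$ and $f_{in}\in\cA_\eps(E)$.
\begin{enumerate}
\item There is a solution with datum $f_{in}$.
\item For every solution and all $t_0,R>0$, each derivative $\partial_v^\alpha f$ is bounded and Lipschitz on $[t_0,\infty)\times B_R$. There is $\eps_E>0$ such that, for $\eps\le\eps_E$, these bounds depend only on $E,\alpha,t_0,R$.
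\item Suppose $\eps=0$. Let $f^n$ be solutions with parameters $\eps_n\to0$ and data $f^n_{in}\in\cA_{\eps_n}(E)$, such that $f_{in}^n\to f_{in}$ in $L^1$ and $H_{\eps_n}[f^n_{in}]\to H_0[f_{in}]$. Then a subsequence converges to a solution of the Landau equation with datum $f_{in}$, locally uniformly in $(0,\infty)\times\R^3$ together with all velocity derivatives.
\end{enumerate}
\end{theorem}

The scaling \eqref{scaling} might suggest the rate $t^{-1}$. However, a narrow equilibrium bump is stationary under its own collisions, so it spreads only at the rate imposed by the rest of the gas. This leads to a matching lower bound.

\begin{theorem}\label{thm_sharp}
There are absolute constants $E_0,t_*,p'>0$ with the following property. For $0<t_0\le t_*$ and $0\le\eps\le t_0^{3/2}$ there is $f_{in}\in\cA_\eps(E_0)$ such that every solution with this datum satisfies
\[
\|f(t_0)\|_{L^\infty}\ge t_0^{-3/2}\log^{-p'}(1/t_0).
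\]
\end{theorem}

For $\eps>t_0^{3/2}$ the Pauli bound is already smaller than $t_0^{-3/2}$. We do not determine the correct power of the logarithm. We also do not improve the uniqueness statement of \cite{GGZ}, which requires more than nine moments.

\subsection{Notations}
\begin{itemize}
\item The letters $C$ and $c$ denote positive absolute constants, also in exponents, and may vary between occurrences. Other dependencies are displayed.
\item The parameters $M,Q,L$ always exceed a large absolute constant, which is fixed last. Absolute factors can therefore be absorbed into their powers.
\item In integrals over $w$ we write $z=v-w$ and $g_*=g(w)$. We set $\brak v=(1+|v|^2)^{1/2}$ and $f\wedge\lambda=\min(f,\lambda)$, and we sum over repeated indices.
\item We fix a radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. All cutoffs are smooth and take values in $[0,1]$.
\end{itemize}

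Section \ref{sec_coeff} collects the coefficient bounds and local inequalities. Theorems \ref{thm_bound}, \ref{thm_existence} and \ref{thm_sharp} are proved in Sections \ref{sec_bound}, \ref{sec_ex} and \ref{sec_sharp}, respectively.

\section{Coefficient Bounds and Local Inequalities}\label{sec_coeff}

We use freely that $\operatorname{tr}A[g]=a[g]$, $\nabla\cdot A[g]=\nabla a[g]$, $-\Delta a[g]=g$, and
\begin{equation}\label{a_upper}
\|a[g]\|_{L^\infty}\le C\|g\|_{L^1}^{2/3}\|g\|_{L^\infty}^{1/3}.
\end{equation}

\begin{lemma}\label{lem_ell}
If $\Lambda\ge1$, $0\le g\le\Lambda\one_{B_\Lambda}$ and $\int g\ge1/\Lambda$, then $A[g]\ge c\Lambda^{-8}\Id$ on $B_\Lambda$.
\end{lemma}

\begin{proof}
Let $v\in B_\Lambda$ and $|\xi|=1$. The tube of radius $r=c\Lambda^{-2}$ around $v+\R\xi$ carries at most $1/(2\Lambda)$ of the mass of $g$. For $w\in B_\Lambda$ outside it, $K(z)\xi\cdot\xi\ge cr^2\Lambda^{-3}$.
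\end{proof}

\begin{lemma}\label{lem_reg}
There is $\Lambda_E\ge4E$ such that every solution with datum in $\cA_\eps(E)$ satisfies
\begin{equation}\label{bulk}
\int f\log_+f\le C(E),\qquad \int_{B_{\Lambda_E}\cap\{f\le\Lambda_E\}}f\ge\frac1{2E},\qquad t\ge0 .
\end{equation}
For $t>0$ we have $f>0$ and $\eps f<1$, and each $\partial_v^\alpha f$ is locally Lipschitz in $(t,v)$. If $\eps\le\eps_E:=1/(2\Lambda_E)$, these interior estimates depend on $f$ and $\eps$ only through $E$ and an upper bound for $f$ on the time interval considered.
\end{lemma}

\begin{proof}
The entropy inequality gives $\int f\log f\le2E$, and the negative part of $f\log f$ has integral at most $E+C$. Chebyshev's inequality then gives \eqref{bulk}. If $\eps\le\eps_E$, then $F\ge f/2$ on $\{f\le\Lambda_E\}$, so $A[F]$ is locally uniformly elliptic by Lemma \ref{lem_ell}. For any $\eps>0$, \cite[Lemma 2.1]{GGZ} bounds $A[F]$ below by a multiple of $\brak v^{-3}\Id$, which depends on $\eps$, $E$ and a negative upper bound for $H_\eps[f]+\log\eps\int f$.

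On compact subintervals of $(0,\infty)$ the coefficients $A[F]$, $\nabla A[F]$ and $\nabla a[f]$ are bounded. Hence $f$ is H\"older continuous by the De Giorgi-Nash theorem \cite{LSU}. Moreover,
\[
\partial_tf=A[F]:\nabla^2f+\big(\nabla a[F]-(1-2\eps f)\nabla a[f]\big)\cdot\nabla f+fF .
\]
If $f$ is locally in $L^\infty_tC^{k,\gamma}_v$, so are the coefficients and the source. The interior Schauder estimates in the space variable \cite{Br} then give $f\in L^\infty_tC_v^{k+2,\gamma}$ locally. We iterate, and read off the time regularity from the equation. Finally, $f$ and $1-\eps f$ are nonnegative solutions of linear divergence form equations with bounded drifts $(1-\eps f)\nabla a[f]$ and $-\eps f\nabla a[f]$. They are positive by the Harnack inequality.
\end{proof}

Until the end of Section \ref{sec_bound}, $f$ is a solution or a rescaling of one. All time intervals correspond to compact subintervals of $(0,\infty)$, so Lemma \ref{lem_reg} justifies the local computations.

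\begin{lemma}\label{lem_mass}
Let $\phi$ be bounded in $C^2(\R^3)$. Suppose that $|\nabla^2\phi|\le\omega$ and $|\nabla\phi-\nabla\phi_*|\le|z|(\omega+\omega_*)$. Then
\begin{equation}\label{mass}
\Big|\frac d{dt}\int\phi f\Big|\le C\int\omega f\,a[f].
\end{equation}
If $\phi$ agrees on $B_R$ with a linear combination of $1,v_i,|v|^2$, then \eqref{mass} also holds with $\omega=\|\nabla^2\phi\|_{L^\infty}\one_{\{|v|\ge R\}}$.
\end{lemma}

\begin{proof}
Integration by parts and symmetrization give
\[
\frac d{dt}\int\phi f=\frac12\iint\Big[K(z):(fF_*\nabla^2\phi+f_*F\nabla^2\phi_*)-(fF_*+f_*F)\frac{z\cdot(\nabla\phi-\nabla\phi_*)}{4\pi|z|^3}\Big].
\]
This proves the first claim. In the second case the integrand vanishes on $B_R\times B_R$.
\end{proof}

We say that $f$ is \emph{$M$-controlled} on an interval $J$ of length at most $1$ if, for all $t\in J$,
\begin{gather}
\|f(t)\|_{L^\infty}\le e^M,\qquad \int\frac{f(t,w)}{\brak w}\,dw\le M,\label{upper}\\
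\int_{|w|\ge10^3}\frac{F(t,w)}{|w|}\,dw\ge\frac1M .\label{lower}
\end{gather}
Our bounds will be polynomial in $M$, so they involve only the logarithm of $\|f\|_{L^\infty}$. By \eqref{upper},
\begin{equation}\label{tail}
\int_{|z|\ge d}f_*|z|^{-j}\,dw\le CMd^{-j},\qquad v\in B_{10},\quad 0<d\le1,\quad j=1,2,3.
\end{equation}
For a bounded, compactly supported vector field $X$, set
\[
\cD[X]=\frac12\iint FF_*\,K(z)(X-X_*)\cdot(X-X_*)\le2\int F|X|^2a[f].
\]
If $\supp X\subset B_{10}$ and \eqref{lower} holds, then restricting to $|w|\ge10^3$ shows that
\begin{equation}\label{pole}
\int F\,|\Pi(v-w_0)X|^2\,dv\le CM\,\cD[X]\qquad\text{for some }|w_0|\ge10^3 .
\end{equation}
Thus \eqref{lower} provides diffusion in two directions only.

Let $\beta_0=\beta$. For $0<\lambda<1/\eps$, let $\beta_\lambda(s)=\int_0^s(\beta'(r)-\beta'(\lambda))_+\,dr$.

\begin{lemma}[Local entropy inequality]\label{lem_ent}
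Assume \eqref{upper}. Let either $\lambda=0$, or $1\le\lambda\le2$ and $\eps\le1/4$. Let $\varphi$ be a cutoff supported in $B_{10}$, and put $\Phi=1+\|\nabla\varphi\|_{L^\infty}$, $\psi=(f-\lambda)_+$ and $X=\varphi\nabla\psi/F$. Then
\[
\frac d{dt}\int\varphi^2\beta_\lambda(f)+\frac12\cD[X]\le C\Phi^2M^3\int_{\supp\varphi\cap\{f>\lambda\}}(1+f)(1+a[f]).
\]
\end{lemma}

\begin{proof}
Let $g=\beta_\lambda'(f)$ and $S=\supp\varphi\cap\{f>\lambda\}$. Since $|g|\le|h|$ on $S$, we have there $Fg^2\le2f\log^2f+2f\le CM^2(1+f)$. Define
\[
Y=\int F_*K(z)(X-X_*)\,dw,\qquad \cC=K*(\varphi\nabla\psi)-\varphi\nabla a[\psi].
\]
Integrating by parts,
\begin{equation}\label{comm}
\cC=\int\big[(\varphi_*-\varphi)\,\nabla\cdot K(z)-K(z)\nabla\varphi_*\big]\psi_*\,dw,\qquad\text{so}\qquad|\cC|\le C\Phi\,a[f].
\end{equation}
On $\{f>\lambda\}$ the flux $\cF=A[F]\nabla f-F\nabla a[f]$ satisfies
\begin{equation}\label{flux}
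\varphi\cF=F\big(Y+\cC-\varphi\nabla a[f\wedge\lambda]\big).
\end{equation}
Therefore
\[
\frac d{dt}\int\varphi^2\beta_\lambda(f)=-\int_SF\big(Y+\cC-\varphi\nabla a[f\wedge\lambda]\big)\cdot(X+2g\nabla\varphi).
\]
We have $\int FY\cdot X=\cD[X]$. By Cauchy-Schwarz,
\[
2\Big|\int FY\cdot g\nabla\varphi\Big|\le\frac12\cD[X]+2\cD[g\nabla\varphi]\le\frac12\cD[X]+C\Phi^2\int_SFg^2a[f].
\]
The term containing $\cC\cdot g\nabla\varphi$ is bounded using \eqref{comm}. If $\psi$ has compact support, symmetrization gives
\[
\int F\cC\cdot X=\iint\varphi(\varphi_*-\varphi)K\nabla\psi_*\cdot\nabla\psi
=-\frac12\iint\psi\psi_*\,\partial_{v_j}\partial_{w_k}\big[(\varphi-\varphi_*)^2K_{jk}\big].
\]
The last kernel is bounded by $C\Phi^2/|z|$ and vanishes unless $v$ or $w$ lies in $\supp\varphi$. So this term is at most $C\Phi^2\int_Sf\,a[f]$ in absolute value. The same bound for general $\psi$ follows by cutting $\psi$ off at infinity in \eqref{comm}. The remaining term equals
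\[
\int\varphi^2\psi\,(f\wedge\lambda)+2\int\varphi\,(Fg-\psi)\nabla a[f\wedge\lambda]\cdot\nabla\varphi ,
\]
and $|\nabla a[f\wedge\lambda]|\le CM$ on $B_{10}$ by \eqref{tail}.
\end{proof}

We measure the concentration of $f(t)$ on a set $\Omega$ by
\[
W(\Omega)=W(t;\Omega)=\|a[f\one_\Omega]\|_{L^\infty}+\sup_{\Lambda\ge1}\Lambda^{1/3}\int_\Omega(f-\Lambda)_+ .
\]
This quantity is subadditive in $\Omega$. It is of order $1/r$ for a bump of unit mass and small width $r$.

\begin{lemma}[Nash-type inequality]\label{lem_nash}
Let $\Psi\ge0$ be Lipschitz and supported in $B_{10}$, let $G\ge0$, and let $X$ be a bounded vector field. Suppose $\int(G+\Psi+|\nabla\Psi-GX|)\le m$. For some $|w_0|\ge10^3$, set
\[
\cT=\int G|\Pi(v-w_0)X|^2,\qquad D=\iint GG_*K(z)(X-X_*)\cdot(X-X_*),\qquad V=m+\sqrt{m\cT}.
\]
Then, for every $\gamma>0$,
\begin{equation}\label{nash}
\|a[\Psi]\|_{L^\infty}\le CV,\qquad \int(\Psi-\gamma)_+\le CV\Big[\Big(\frac D{\gamma^2}\Big)^{1/3}+\Big(\frac m\gamma\Big)^{1/3}\Big].
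\end{equation}
In particular, if $\Psi\ge f\one_\Omega$, then $W(\Omega)\le C(1+m)^2(1+\cT+D)^{1/2}$.
\end{lemma}

\begin{proof}
Rotate so that $w_0=-|w_0|e_3$, and use the coordinates $x=(v_1,v_2)$ and $y=|v-w_0|-|w_0|$. On $B_{20}$ their differential is within $1/40$ of the identity. The derivatives $\nabla_x$ at fixed $y$ are tangent to spheres centered at $w_0$, so $\int|\nabla_x\Psi|\le CV$. The planar inequality $\int_{\R^2}\Psi/|x-x_0|\,dx\le\int_{\R^2}|\nabla_x\Psi|\,dx$, integrated in $y$, gives the first estimate.

Let $0<l\le c$. Consider a grid of cubes of side $l$ in the new coordinates. For a cube $S$ meeting $\supp\Psi$, let $S_\pm=S\pm10le_1$. Let $\theta_\pm$ be cutoffs at scale $l$, equal to $1$ on $S_\pm$ and supported in the doubled cubes. For $v\in\supp\theta_+$ and $w\in\supp\theta_-$, the vector $z$ has length comparable to $l$ and is uniformly transversal to $v-w_0$ and $w-w_0$. Hence
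\[
|X|^2\le C\big(l^{-2}|z\times X|^2+|\Pi(v-w_0)X|^2\big),
\]
and likewise for $X_*$. We integrate against $\theta_+(v)\theta_-(w)GG_*$ and use
\begin{equation}\label{cross}
|z\times X|^2+|z\times X_*|^2=|z\times(X-X_*)|^2+2(z\times X)\cdot(z\times X_*).
\end{equation}
The first term on the right contributes at most $Cl^3D$. In the second we write $GX=\nabla\Psi+(GX-\nabla\Psi)$ and integrate by parts, which bounds its contribution by $Cm^2$. Since $2|X||X_*|\le|X|^2+|X_*|^2$, we obtain
\[
\Big(\int_{S_+}G|X|\Big)\Big(\int_{S_-}G|X|\Big)\le C\big(lD+l^{-2}m^2+V^2\big).
\]
So on one of the cubes $S_\pm$ the integral of $|\nabla\Psi|+\Psi/l$ is at most $C(\sqrt{lD}+m/l+V)$. By the fundamental theorem of calculus in $y$, the mean of $\Psi$ on every slice $\{y=\text{const}\}$ of that cube is at most $C(\sqrt{D/l^3}+m/l^3+V/l^2)$. This is at most $\gamma$ if we choose
\[
l=C\big[(D/\gamma^2)^{1/3}+(m/\gamma)^{1/3}+(V/\gamma)^{1/2}\big].
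\]
Apply the $L^1$ Poincar\'e inequality on each slice of the convex hull of $S_+\cup S_-$, and sum over $S$. This gives $\int(\Psi-\gamma)_+\le ClV$. If the chosen $l$ exceeds $c$, the same bound holds because $V\ge m$.

The last term in $l$ can be dropped. Indeed, if $(V/\gamma)^{1/2}\ge(m/\gamma)^{1/3}$, then $V(m/\gamma)^{1/3}\ge m$ and \eqref{nash} is trivial. For the bound on $W$, use \eqref{nash} when $\Lambda\ge D$, and $\int\Psi\le m$ when $\Lambda<D$.
\end{proof}

\begin{lemma}\label{lem_diss}
There is a fixed cutoff $\varphi_0$, equal to $1$ on $B_8$ and supported in $B_9$, such that every $f$ that is $M$-controlled on $J$ satisfies
\[
\int_J\big(\cD[\varphi_0\nabla h]+W(t;B_8)^2\big)\,dt\le M^C .
\]
\end{lemma}

\begin{proof}
Let $r_k=10-2^{1-k}$. Let $\varphi_k=1$ on $B_{r_k}$, with support in $B_{r_{k+1}}$ and $|\nabla\varphi_k|\le C2^k$. Put $\cD_k=\cD[\varphi_k\nabla h]$. Apply Lemma \ref{lem_nash} and \eqref{pole} with $\Psi=\varphi_kf$, $G=F\one_{B_{10}}$ and $X=\varphi_k\nabla h$. This gives $W(B_{r_k})\le C^kM^C(1+\cD_k)^{1/2}$. By \eqref{tail}, $a[f]\le W(B_{r_{k+2}})+C2^kM$ on $\supp\varphi_k$. Also $\int_{B_{10}}|\beta(f)|\le CM^2$. Lemma \ref{lem_ent} with $\lambda=0$ now shows that $Z_k=1+\int_J\cD_k$ satisfies
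\[
Z_k\le C^kM^CZ_{k+2}^{1/2}.
\]
The sequence $Z_k$ is bounded by Lemma \ref{lem_reg}, so iteration gives $Z_0\le M^C$.
\end{proof}

\section{Uniform Upper Bounds}\label{sec_bound}

Theorem \ref{thm_bound} follows from four local statements, each valid for all $\eps\ge0$. All exponents $p_i,q_i$ below are absolute constants. The first statement says that small mass at one time implies boundedness.

\begin{proposition}\label{prop_small}
There are $p_1,q_1\ge1$ with the following property. Let $f$ be $M$-controlled on $J$. Let $|x|\le5$, $Q\ge M$, $0<\delta\le1/2$, $s=Q^{-q_1}\delta^2$ and $[t_1-s,t_1]\subset J$. If
\[
\int\frac{f(t_1,w)}{\delta+|w-x|}\,dw\le Q\qquad\text{and}\qquad\int_{B_{2\delta}(x)}f(t_1)\le Q^{-p_1}\delta,
\]
then $f(t,x)\le1/s$ for $t\in J\cap[t_1,t_1+s]$.
\end{proposition}

If the mass is not small, a logarithmic fraction of it lies below the level predicted by the heat equation.

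\begin{proposition}\label{prop_spread}
There is $p_2\ge1$ with the following property. Assume \eqref{upper} on $J=[-T,0]$, with $T\le M^{-p_2}$ and $\int_JW(t;B_5)^2\,dt\le M$. Let $\varphi$ be a cutoff supported in $B_4$ with $\|\varphi\|_{C^2}\le M$. Suppose that $\int\varphi^2f$ takes a value $\mu\ge1/M$ on $J$, and put $\Lambda=M^8T^{-3/2}$. Then $\mu/2\le\int\varphi^2f\le2\mu$ on $J$, and
\[
\int_{\{f\le\Lambda\}}\varphi^2f\ge\frac\mu{6\log\Lambda}\qquad\text{for }-(1-1/M)T\le t\le0 .
\]
\end{proposition}

Mass of low density gives diffusion in all three directions, which allows us to use the Fisher information.

\begin{proposition}\label{prop_poly}
If $f$ is $M$-controlled on $[-1/M,0]$, then $f(0,0)\le M^C$.
\end{proposition}

An induction on scales then gives the correct dependence on the length of the interval.

\begin{proposition}\label{prop_sharp}
There is an absolute $p$ such that, if $f$ is $L$-controlled on $[-T_0,0]$ and $e^{-L}\le T_0\le1$, then $f(0,0)\le L^pT_0^{-3/2}$.
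\end{proposition}

\subsection{Step 1: Small Mass}

\begin{lemma}\label{lem_DG}
There is an integer $p_0\ge1$ such that, if $f$ is $M$-controlled on $[-1/M,0]$ and $\int_{B_1}f\le M^{-p_0}$ on this interval, then $f(0,0)\le4$.
\end{lemma}

\begin{proof}
By the Pauli bound we may assume $\eps\le1/4$. Let $\lambda_k=2-2^{-k}$, $r_k=\frac12+2^{-k-1}$ and $t_k=-r_k/M$. Let $\zeta_k=1$ on $B_{r_{k+1}}$, with support in $B_{r_k}$ and $|\nabla\zeta_k|\le C2^k$. Set $\psi_k=(f-\lambda_k)_+$ and
\[
m_k=\int_{B_{r_k}\cap\{f>\lambda_k\}}f,\qquad \cD_k=\cD\Big[\frac{\zeta_k\nabla\psi_k}F\Big],\qquad U_k=\sup_{[t_k,0]}m_k+\int_{t_k}^0\cD_k\,dt.
\]
Since $\beta'(r)-\beta'(\lambda)\ge\log(r/\lambda)$ for $r\ge\lambda$, we have
\begin{equation}\label{DG1}
c4^{-k}m_{k+1}\le\int\zeta_k^2\beta_{\lambda_k}(f)\le CMm_k .
\end{equation}
Apply Lemma \ref{lem_nash} and \eqref{pole} to $\Psi=\zeta_k\psi_k$, $G=F\one_{B_{r_k}\cap\{f>\lambda_k\}}$ and $X=\zeta_k\nabla\psi_k/F$, with $\gamma=2^{-k-1}$. On the set defining $m_{k+2}$ we have $\Psi-\gamma=f-\lambda_{k+1}\ge c2^{-k}f$. Also $f\le\Psi+2$ on $B_{r_{k+1}}$. With $E_k=m_k+\cD_k$, and using \eqref{tail}, we get
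\[
m_{k+2}\le C^kM^Cm_k^{1/2}E_k^{5/6},\qquad \sup_{B_{r_{k+2}}}a[f]\le C^kM^C\big(1+\sqrt{m_kE_k}\big).
\]
Integrate Lemma \ref{lem_ent} at the levels $k+2$ and $k+3$, averaging the starting time over $[t_k,t_{k+3}]$. By \eqref{DG1},
\[
U_{k+3}\le C^kM^C\int_{t_k}^0m_{k+2}\big(1+\sqrt{m_kE_k}\big)\,dt\le C^kM^C\big(U_k^{4/3}+U_k^2\big).
\]
Lemmas \ref{lem_ent} and \ref{lem_diss} also give $U_0\le M^{C-p_0}$. For large $p_0$ it follows that $U_{3k}\to0$, so $f(0,\cdot)\le2$ on $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_small}]
Put $\theta=Q^{-q_1}$ and $J_1=J\cap[t_1-s,t_1+s]$. We first propagate the bound on the potential. Let $r$ range over the numbers $2^j\delta\le1/2$ with $j\ge0$, and set
\[
\mu_r(t)=\frac1r\int\chi\Big(\frac{w-x}r\Big)f(t,w)\,dw,\qquad P=\sum_r\mu_r .
\]
Then $P(t_1)\le CQ$ and $\int f/(\delta+|w-x|)\,dw\le C(P+M)$. Let $J'\subset J_1$ be the largest interval containing $t_1$ on which $P\le P(t_1)+1$. The rescaling by $(r,r^2)$ around $(t_1,x)$ is $Q^2$-controlled on the image of $J'$, which has length at most $2s/r^2$. By Lemmas \ref{lem_mass} and \ref{lem_diss}, the oscillation of $\mu_r$ on $J'$ is at most $Q^C\sqrt s/r$. So that of $P$ is at most $Q^C\sqrt\theta<1$ for large $q_1$. Hence $J'=J_1$.

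Now work with the rescaling by $(\delta,\delta^2)$. Let $k=10p_0$ and $\mu=\int\chi^kf$. Lemma \ref{lem_mass} with $\omega=C\chi^{k-2}$ and H\"older's inequality give $|\mu'|\le Q^C(1+W(B_8))\mu^{1-2/k}$. So the oscillation of $\mu^{2/k}$ is at most $Q^C\sqrt\theta\le\theta^{1/4}$, again for large $q_1$. With $p_1=kq_1/8$ we get $\mu\le(2\theta^{1/4})^{k/2}\le\theta^{p_0}$ throughout. Lemma \ref{lem_DG}, with $1/\theta$ in place of $M$, gives $f(t,x)\le4\delta^{-2}\le1/s$ in the original variables.
\end{proof}

We write $I(t;\Omega)=\int_\Omega|\nabla f|^2/f$. The Sobolev inequality for $\sqrt f$ reads
\begin{equation}\label{sobolev}
\|f\|_{L^3(B_r(x))}\le C\Big(I(t;B_r(x))+r^{-2}\int_{B_r(x)}f\Big).
\end{equation}

\begin{corollary}\label{cor_short}
There is $p_3$ with the following property. Let $f$ be $M$-controlled on $J$. Let $|x|\le5$, $Q\ge M$, $0<d\le1$, $0<s\le(d/Q)^{p_3}$ and $[t_1-s,t_1]\subset J$. If $I(t_1;B_d(x))\le Q$, then $f(t,x)\le1/s$ for $t\in J\cap[t_1,t_1+s]$.
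\end{corollary}

\begin{proof}
Let $Q'=(Q/d)^3$. By \eqref{sobolev} and \eqref{tail}, at time $t_1$ we have $\int f/|w-x|\,dw\le Q'$, and $\int_{B_{2\delta}(x)}f\le Q'\delta^2$ for $2\delta\le d$. Apply Proposition \ref{prop_small} with $Q'$ and $\delta^2=s(Q')^{q_1}$.
\end{proof}

\subsection{Step 2: Spreading of Mass}

\begin{proof}[Proof of Proposition \ref{prop_spread}]
We have $\int_J(1+\sup_{B_4}a[f])\,dt\le M^C\sqrt T$. By Lemmas \ref{lem_mass} and \ref{lem_ent}, the oscillation of $\int\varphi^2f$ and any increase of $\int\varphi^2\beta(f)$ on $J$ are at most $M^C\sqrt T$. This proves the first claim.

Let $\Lambda_0=\Lambda/M$ and $\mathcal E(t)=\int\varphi^2f\log(f/\Lambda_0)$. Choose $t_1\le-(1-1/M)T$ with $W(t_1;B_5)\le MT^{-1/2}$. At this time,
\[
\mathcal E(t_1)\le\int_{\Lambda_0}^\infty\int_{B_4}2\Big(f-\frac\lambda2\Big)_+dv\,\frac{d\lambda}\lambda\le CMT^{-1/2}\Lambda_0^{-1/3}\le\mu .
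\]
Since $f\log f-f\le\beta(f)\le f\log f$, for $t\ge t_1$ and large $p_2$ we get
\[
\mathcal E(t)\le\mathcal E(t_1)+2\mu+M^C\sqrt T\,(1+\log\Lambda_0)\le4\mu .
\]
Hence $\int\varphi^2f\log(\Lambda/f)\ge\frac\mu2\log M-4\mu\ge\mu$. The set $\{f\le\Lambda^{-2}\}$ contributes at most $C\Lambda^{-1/2}\le\mu/2$ to this integral. Elsewhere, $\log(\Lambda/f)\le3(\log\Lambda)\one_{\{f\le\Lambda\}}$.
\end{proof}

\subsection{Step 3: A Polynomial Bound}
In the next two lemmas $f$ is $M$-controlled on $J$, and in addition
\begin{equation}\label{elliptic}
A\big[F\one_{\{|w|\ge10^3\}}\big]\ge M^{-1}\Id\qquad\text{on }J\times B_{10}.
\end{equation}

\begin{lemma}[Local Fisher information]\label{lem_fisher}
There is $p_4\ge1$ with the following property. Let $0<d\le1\le R\le5$, $N\ge1$ and $[t_1,t_2]\subset J$. If $f\le N$ on $[t_1,t_2]\times B_R$ and $\eps N^2\le(d/M)^{p_4}$, then
\[
I(t_2;B_{R-d})\le I(t_1;B_R)+(M/d)^{p_4}.
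\]
\end{lemma}

\begin{proof}
Replace $M$ by $(M/d)^3$. Then $d\ge1/M$, and there is a cutoff $\zeta$, equal to $1$ on $B_{R-d}$ and supported in $B_{R-d/2}$, with $\|\zeta\|_{C^2}\le M$. Let $\phi=\zeta^{40}$, $u=\log f$, and
\[
I_\phi=\int\phi f|\nabla u|^2,\qquad \cG=\int\phi f\big(|\nabla^2u|^2+|\nabla u|^4\big).
\]
Subscripts on $u$ and $\phi$ denote derivatives. The identity $\int\phi f|\nabla u|^4=-\int f\,\nabla\cdot(\phi|\nabla u|^2\nabla u)$ and Young's inequality give
\begin{equation}\label{quartic}
\cG\le C\int\phi f|\nabla^2u|^2+M^C .
\end{equation}
Call a term \emph{harmless} if it is bounded by $M^C(1+\cG)^{3/4}$. By H\"older's inequality, this is the case for $M^C\int\zeta^{30}f|\nabla^2u|^i|\nabla u|^j$ whenever $2i+j\le3$.

\smallskip
\emph{The quantum terms.} Let $\tilde f=f$ on $B_R$ and $\tilde f=F$ elsewhere. Then $\partial_tf=\nabla\cdot(fU)+\eps\cR$, where
\[
U=A[\tilde f]\nabla u-\nabla a[f],\qquad \cR=\nabla\cdot\big(f^2\nabla a[f]-A[f^2\one_{B_R}]\nabla f\big).
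\]
On $\supp\zeta$ we have $|\nabla a[f]|\le M^CN$, and so $|\cR|\le M^CN^2f(1+|\nabla u|^2+|\nabla^2u|)$. The contribution of $\eps\cR$ to $\frac d{dt}I_\phi$ is therefore
\begin{equation}\label{quantum}
-\eps\int\big(2\nabla\cdot(\phi\nabla u)+\phi|\nabla u|^2\big)\cR\le\eps N^2M^C(1+\cG).
\end{equation}
The term $\nabla\cdot(fU)$ contributes $\nabla\cdot U+U\cdot\nabla u$ to $\partial_tu$. After integration by parts, its contribution to $\frac d{dt}I_\phi$ is
\begin{equation}\label{transport}
-2\int f(\phi\,u_{ij}+\phi_ju_i)\,\partial_iU_j-\int f|\nabla u|^2\,U\cdot\nabla\phi .
\end{equation}

\emph{Distant collisions.} Let $\bar v=(v+w)/2$, $\ell=M^{-5}$, and
\[
\kappa(v,w)=\chi\Big(\frac z{\ell\zeta(\bar v)^2}\Big),\qquad q(v,w)=K(z)(\nabla u-\nabla u_*),
\]
with $\kappa=0$ if $\zeta(\bar v)=0$. Where $\kappa\ne0$, the numbers $\zeta(v)$, $\zeta(\bar v)$ and $\zeta(w)$ are comparable, and in particular $v,w\in B_R$. For $\zeta(v)>0$ and $j=1,2$, the derivatives $\nabla^j\kappa$ are bounded by $C|z|^{-j}$ and supported where $|z|$ is comparable to $\ell\zeta(v)^2$. We have
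\[
U=\int\kappa qf_*\,dw+B\nabla u+\int\nabla_w\cdot\big((1-\kappa)K\big)f_*\,dw,\qquad B=\int(1-\kappa)K\tilde f_*\,dw .
\]
Here $M^{-1}\Id\le B\le M^C\zeta^{-2}\Id$, by \eqref{elliptic} and \eqref{tail}. Differentiate in $v$, and integrate by parts in $w$ in the term containing $\nabla_v\kappa$ and $\nabla f_*$. By \eqref{tail},
\[
\Big|U-\int\kappa qf_*\,dw\Big|+\Big|\partial_iU_j-\int\kappa\,\partial_{v_i}q_j\,f_*\,dw-B_{jk}u_{ik}\Big|\le M^C\zeta^{-6}(1+|\nabla u|).
\]
Insert this into \eqref{transport}, use \eqref{quartic}, and replace $\phi(v)$ by $\phi(\bar v)$ in the leading term. Up to harmless terms, \eqref{transport} is at most
\begin{equation}\label{split}
-\frac cM\cG-2\iint\kappa\,\phi(\bar v)ff_*\,u_{ij}\,\partial_{v_i}q_j+\mathcal E,
\end{equation}
where
\[
\mathcal E=CM\iint\kappa\,\zeta^{39}ff_*\Big[\big(|z||\nabla^2u|+|\nabla u|\big)|\nabla_vq|+|\nabla u|^2|q|\Big].
\]

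\emph{Close collisions.} We claim that, up to a harmless term,
\begin{equation}\label{coercive}
\iint\kappa\,\phi(\bar v)ff_*\,u_{ij}\,\partial_{v_i}q_j\ge c\cQ,\qquad \cQ:=\iint\kappa\,\phi(\bar v)ff_*\Big(|z||\nabla_vq|^2+\frac{|q|^2}{|z|}\Big).
\end{equation}
This is the computation of \cite{GS}, carried out for fixed $\bar v$. We omit the factor $1/(8\pi)$. Write $z=re$ with $|e|=1$, and let $P=u+u_*$ and $G=e^P=ff_*$. Both are even in $z$. Let $y$ and $H$ be the gradient and the covariant Hessian of $e\mapsto P(re)$ on the unit sphere, and let a prime denote $r\partial_r$. Then $q=2r^{-2}y$. In an orthonormal frame $(e,e_1,e_2)$, with $a,b\in\{1,2\}$, the $z$-derivatives are
\begin{gather*}
r^2P_{ab}=H_{ab}+P'\delta_{ab},\qquad r^2P_{ae}=(y'-y)_a,\\
r^3\partial_aq_b=2H_{ab},\qquad r^3\partial_aq_e=-2y_a,\qquad r^3\partial_eq_a=2(y'-2y)_a,\qquad\partial_eq_e=0.
\end{gather*}
Put $T=\nabla^2u-\nabla^2u_*$. Then $\nabla^2u=2\nabla_z^2P+T/2$, $\nabla_v=\nabla_z+\frac12\nabla_{\bar v}$ and $\partial_{\bar v_i}q_j=r^{-1}(\Pi T)_{ji}$. Since $T$ and $q$ are odd in $z$, the even part of $u_{ij}\partial_{v_i}q_j$ is
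\[
\frac r4|\nabla_{\bar v}q|^2+4r^{-5}\Big[|H|^2+P'\operatorname{tr}H+(y'-y)\cdot(y'-3y)\Big].
\]
Integration by parts on the sphere and in $r$ gives, respectively,
\begin{align*}
\int_{S^2}GP'\operatorname{tr}H&=-\int_{S^2}G\big(y\cdot y'+P'|y|^2\big),\\
-\int_0^\infty\kappa\,GP'|y|^2\,\frac{dr}{r^3}&=\int_0^\infty G\Big[\kappa\big(2y\cdot y'-2|y|^2\big)+\kappa'|y|^2\Big]\frac{dr}{r^3}.
\end{align*}
There is no boundary term, because $y=O(r^2)$. The term with $\kappa'$ contributes at most $C\iint\phi(\bar v)ff_*|\partial_r\kappa||q|^2\le M^C\int\zeta^{34}f|\nabla u|^2$, which is harmless. So the bracket may be replaced by
\[
|H|^2+|y|^2+|y'|^2-3y\cdot y'\ge\big(|H|^2+|y|^2\big)+\tfrac14|y'|^2-3|y|^2 .
\]
By \cite[Lemma 9.1]{GS}, every smooth positive even function $G=e^P$ on $S^2$ satisfies
\[
\int_{S^2}G\big(|H|^2+|y|^2\big)\ge\frac{19}4\int_{S^2}G|y|^2 ;
\]
see \cite{Ji2} for this formulation and a better constant. As $3<19/4$, the integrated bracket controls $|H|^2+|y|^2+|y'|^2$, and hence $r^6|\nabla_zq|^2+r^4|q|^2$. This proves \eqref{coercive}.

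\smallskip
\emph{Conclusion.} On the support of $\kappa$ we have $|z|\le C\ell\zeta^2$. So Young's inequality gives, with $c$ as in \eqref{coercive},
\begin{align*}
\mathcal E&\le c\cQ+CM^2\iint\kappa\,\zeta^{38}ff_*\Big[|z|\big(|\nabla^2u|^2+|\nabla u|^4\big)+\frac{|\nabla u|^2}{|z|}\Big]\\
&\le c\cQ+CM^3\ell\,\cG+M^C\big(1+W(B_8)\big)\cG^{1/2}.
\end{align*}
Combine this with \eqref{quantum}, \eqref{split} and \eqref{coercive}. For large $p_4$ all terms containing $\cG$ are absorbed, and $\frac d{dt}I_\phi\le M^C(1+W(B_8)^2)$. Lemma \ref{lem_diss} completes the proof.
\end{proof}

Corollary \ref{cor_short} gives a bound for a time that is a large negative power of the Fisher information. The next lemma extends this time to a small multiple of $1/I$, which matches the available control of $\int I\,dt$. It makes no assumption on the size of $\eps f$ outside the ball.

\begin{lemma}\label{lem_shell}
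There are $p_5,q_5\ge1$ with the following property. Let $\eta=M^{-q_5}$, $e^{-M}\le s\le\eta^2$, $\eps\le s^{3p_5}$ and $[t_1-s,t_1]\subset J$. If $I(t_1;B_5)\le\eta/s$, then $f\le s^{-p_5}$ on $J_1\times B_2$, where $J_1=J\cap[t_1,t_1+s]$.
\end{lemma}

\begin{proof}
Apply the weak type bound for the one-dimensional maximal function to the radial distributions of $f$ and $|\nabla f|^2/f$ in $B_5$, at time $t_1$. We find $R\in[3,4]$ such that the shells $S_r=\{||v|-R|\le r\}$ satisfy
\[
\int_{S_r}f(t_1)\le CMr,\qquad I(t_1;S_r)\le C\eta r/s,\qquad 0<r\le1 .
\]
Let $Q=M^3$, $\delta^2=sQ^{q_1}$ and $r=\delta/\sqrt\eta$. For large $q_5$ we have $2\delta\le r\le1/2$. Let $x\in S_\delta$. Summing over dyadic radii gives
\[
\int\frac{f(t_1,w)}{\delta+|w-x|}\,dw\le CM\log(1/\delta)\le Q .
\]
By \eqref{sobolev} on $B_r(x)\subset S_{2r}$, and again for large $q_5$,
\[
\int_{B_{2\delta}(x)}f(t_1)\le C\delta^2\Big(\frac{\eta r}s+\frac Mr\Big)=C\sqrt\eta\,(Q^{q_1}+M)\,\delta\le Q^{-p_1}\delta .
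\]
Proposition \ref{prop_small} gives $f\le1/s$ on $J_1\times S_\delta$.

Put $Q_1=1/s+(M/\delta)^{p_4}$. Since $\delta\ge\sqrt s$ and $M\le1/s$, we can fix $p_5$ so that $s_1=s^{p_5}$ is at most $(\delta/Q_1)^{p_3}$ and at most $(\delta/M)^{p_4}$. We show by induction that $I(t;B_R)\le Q_1$ at the times $t=t_1+js_1\in J_1$. If this holds at such a time, Corollary \ref{cor_short} gives $f\le1/s_1$ on $B_{R-\delta}$ during the following step. By the bound on the shell, the same is true on $B_{R+\delta}$. Lemma \ref{lem_fisher}, applied on $B_{R+\delta}$ starting from $t_1$, with $d=\delta$ and $N=1/s_1$, then gives the claim at the next time. In particular $f\le1/s_1$ on $J_1\times B_R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_poly}]
By the Pauli bound, we may assume that $\eps$ is smaller than any fixed negative power of $M$.

We first reduce to \eqref{elliptic}. Let $Q=M^2$. If $\int_{B_1}f(0)\le Q^{-p_1}/2$, Proposition \ref{prop_small} with $\delta=1/2$ finishes the proof. Otherwise, apply Proposition \ref{prop_spread} with $\varphi=\chi$ and a power of $M$ in place of $M$, as Lemma \ref{lem_diss} allows. We find $\Lambda=M^C$ such that $\int_{B_2\cap\{f\le\Lambda\}}f\ge4/\Lambda$ on an interval $[-M^{-C},0]$. Lemma \ref{lem_ell} applies to the restriction of $F$ to $\{f\le\Lambda\}\cap\{1/\Lambda\le|w|\le2\}$. After rescaling by $(10^{-3}/\Lambda,1)$ and replacing $M$ by a power, we may therefore assume \eqref{elliptic} on $J=[-1/M,0]$.

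Now $I(t;B_8)\le M\cD[\varphi_0\nabla h]$, so $\int_JI(t;B_5)\,dt\le M^{C_0}$ by Lemma \ref{lem_diss}. With $\eta$ from Lemma \ref{lem_shell}, define
\[
n=\lceil2M^{C_0}/\eta\rceil,\qquad d=\frac1{3n+1},\qquad Q_2=4M^{C_0+1}+(2n+1)(M/d)^{p_4}.
\]
Then choose $s=M^{-C}$ with $2s\le\eta^2$ and $s\le(d/Q_2)^{p_3}$. Pick $t_0\in[-\frac1{2M},-\frac1{4M}]$ with $I(t_0;B_5)\le4M^{C_0+1}$, and let $J_i=J\cap[t_0+is,t_0+(i+1)s]$. For $i\ge0$, call $J_i$ \emph{bad} if $\int_{J_{i-1}}I(t;B_5)\,dt>\eta/2$, and \emph{good} otherwise. There are at most $n$ bad intervals, a number that does not depend on $s$.

We follow $I(t;B_R)$ from time $t_0$ to time $0$, starting with $R=2$ and shrinking $R$ as follows.
\begin{itemize}
\item On a good interval, $f\le s^{-p_5}$ in $B_2$ by Lemma \ref{lem_shell}, used with $2s$ in place of $s$. So one application of Lemma \ref{lem_fisher} crosses a whole run of consecutive good intervals. It reduces $R$ by $d$ and adds at most $(M/d)^{p_4}$ to $I$.
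\item If $I(t;B_R)\le Q_2$ at the start of a bad interval, Corollary \ref{cor_short} gives $f\le1/s$ in $B_{R-d}$ during it. Lemma \ref{lem_fisher} then crosses the interval. In total this reduces $R$ by $2d$ and adds at most $(M/d)^{p_4}$ to $I$.
\end{itemize}
There are at most $n+1$ good runs. So we always have $R\ge1$ and $I\le Q_2$ at the ends of these steps. Hence $I(0;B_1)\le Q_2$, and Corollary \ref{cor_short} gives $f(0,0)\le1/s$.
\end{proof}

\subsection{Step 4: Induction on Scales}

Saturated mass creates no diffusion. The next lemma, which concerns a fixed time, will let us rule out saturation when the mass lies in two separate places.

\begin{lemma}\label{lem_two}
Assume \eqref{upper}, and suppose that each of $\int_{B_3}F$, $\int_{B_{1/4}}f$ and $\int_{B_3\setminus B_{3/4}}f$ is at least $1$. Then $W(B_5)\le M^C(1+D)^{1/2}$, where
\[
D=\iint_{B_6\times B_6}FF_*K(z)(\nabla h-\nabla h_*)\cdot(\nabla h-\nabla h_*).
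\]
\end{lemma}

\begin{proof}
Let $r=10^{-4}$ and $\theta_x=\chi((\cdot-x)/r)$. There is $x\in B_3$ with $\int\theta_xF\ge c$. Let $y\in B_5\setminus B_{1/10}(x)$. Using \eqref{cross} with $X=\nabla h$, and integrating by parts in the cross term, we get
\[
\iint\theta_y(v)\theta_x(w)FF_*|z\times\nabla h|^2\le C(D+M^2).
\]
So $\int\theta_yF|\Pi(v-w_0)\nabla h|^2\le C(D+M^2)$ for some $w_0\in B_{2r}(x)$. After a translation and a fixed dilation, Lemma \ref{lem_nash} applies with $\Psi=\theta_yf$, $G=\theta_yF$ and $X=\nabla h$. A finite covering gives
\[
W\big(B_5\setminus B_{1/10}(x)\big)\le W_1:=M^C(1+D)^{1/2}.
\]
Let $\Lambda=(4W_1)^3$. If $\eps>1/(4\Lambda)$, then $f\le4\Lambda$, and $W(B_5)\le CMW_1$ by \eqref{a_upper}.

Suppose $\eps\le1/(4\Lambda)$. One of the sets $B_{1/4}$ and $B_3\setminus B_{3/4}$ is disjoint from $B_{1/4}(x)$; call it $\Omega$. Then
\[
\int_{\Omega\cap\{f>2\Lambda\}}f\le2\int_\Omega(f-\Lambda)_+\le\frac12,
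\]
so $\int_\Omega F\ge1/4$. Hence $\int\theta_{x'}F\ge c$ for some $x'\in\Omega$, and we repeat the argument with $x'$. The balls $B_{1/10}(x)$ and $B_{1/10}(x')$ are disjoint, so the two estimates cover $B_5$.
\end{proof}

\begin{lemma}[One step]\label{lem_step}
There are $p_6,q\ge1$ with the following property. Let $e^{-2L}\le T\le L^{-q}$, $\eps\le L^{-p_6}T^{3/2}$ and $m\le L^7$. Suppose that on $[-T,0]$
\begin{equation}\label{state}
f\le e^{2L},\qquad\int\frac f{\max(1,|w|)}\,dw\le m,\qquad\int_{|w|\ge10^3}\frac F{|w|}\,dw\ge1 .
\end{equation}
Then there are $\rho,\tau>0$ and $T'\le T$, with
\[
L^{-C}T^{3/2}\le\tau\le\tfrac14,\qquad T'\ge\min\big\{(1-L^{-2})T,\ L^{-q-1}\tau\big\},
\]
such that the rescaling by $(\rho,\tau)$ around $(0,0)$ satisfies \eqref{state} on $[-T'/\tau,0]$, with $m+CL^5$ in place of $m$.
\end{lemma}

\begin{proof}
In this proof the constants $C$ do not depend on $q$ or $p_6$. We find $\rho\le1/2$ and $\sigma\ge1$ such that, on $[-T',0]$,
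\begin{equation}\label{goal}
\int\frac f{\max(\rho,|w|)}\,dw\le(m+CL^5)\sigma,\qquad\int_{|w|\ge10^3\rho}\frac F{|w|}\,dw\ge\sigma ,
\end{equation}
and we then take $\tau=\rho^2/\sigma$. Let $\nu_t$ be the measure $\chi^2f(t)\,dw$. The first integral in \eqref{goal} is at most $m+\nu_t(\R^3)/\rho$. So if $\nu_t(\R^3)\le L^5$ for all $t$, we can take $\rho=1/2$, $\sigma=1$ and $T'=T$.

Otherwise $\nu_t(\R^3)$ takes a value $\mu\in[L^5,2L^7]$. Since $f$ is $L^7$-controlled, Lemma \ref{lem_diss} and Proposition \ref{prop_spread} apply for large $q$. They give $\Lambda=L^CT^{-3/2}$ such that
\begin{equation}\label{lowmass}
\nu_t(\R^3)\le2\mu,\qquad\nu_t(\{f\le\Lambda\})\ge c\mu/L,\qquad t\ge-(1-L^{-3})T .
\end{equation}
For large $p_6$ we have $F\ge f/2$ on $\{f\le\Lambda\}$.

\smallskip
\emph{Choice of the scale.} The part of $\{f\le\Lambda\}$ inside $B_{2\Lambda^{-1/3}}$ has mass at most $C$. There are at most $CL$ dyadic numbers $d\in[\Lambda^{-1/3},1]$. By \eqref{lowmass}, one of them satisfies
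\[
\nu_0(\{d<|w|\le2d\})\ge\mu/L^3 .
\]
Let $d$ be the largest such number. Then $\nu_0(\{|w|>2d\})\le C\mu/L^2$.

\smallskip
\emph{Persistence in time.} Let $T_1=\min\{(1-L^{-3})T,L^{-q}d^3\}$. Let $\phi=\chi^2\theta(\cdot/d)$, where $\theta$ is bounded in $C^2$ by an absolute constant. Use \eqref{flux} with $\lambda=0$ and $\varphi=\varphi_0$. On $B_2$ we have $|\cC|\le L^C$, because there the kernel in \eqref{comm} vanishes for $|w|<8$. Also $|z|^{-1}|\nabla\phi-\nabla\phi_*|^2\le Cd^{-2}(d+|z|)^{-1}$, so $\cD[\nabla\phi]\le L^Cd^{-3}$. Hence
\[
\Big|\frac d{dt}\int\phi f\Big|=\Big|\int F(Y+\cC)\cdot\nabla\phi\Big|\le L^C\big(d^{-3/2}\cD[\varphi_0\nabla h]^{1/2}+d^{-1}\big).
\]
By Lemma \ref{lem_diss}, the oscillation of $\int\phi f$ on $[-T_1,0]$ is at most $L^C(T_1/d^3)^{1/2}$, which is at most $1$ for large $q$. Suitable choices of $\theta$ give, for all $t\in[-T_1,0]$,
\begin{gather*}
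\nu_t(\{|w|\ge3d\})\le C\mu/L^2,\qquad\nu_t(B_{3d}\setminus B_{3d/4})\ge\mu/(2L^3),\\
\nu_t(B_{d/16})-1\le\nu_0(B_{d/8})\le\nu_t(B_{d/4})+1 .
\end{gather*}
In particular, by \eqref{lowmass},
\begin{equation}\label{lowmass2}
\nu_t\big(B_{3d}\cap\{f\le\Lambda\}\big)\ge c\mu/L .
\end{equation}

\emph{Unsaturated mass in an annulus.} Let $T'=(1-L^{-3})T_1$. We claim that
\begin{equation}\label{annulus}
\int_{d/16\le|w|\le4d}F\ge c\mu/L^4\qquad\text{on }[-T',0].
\end{equation}
If $\nu_0(B_{d/8})\le2$, this follows from \eqref{lowmass2}. Otherwise, rescale by $(d,d^3)$. This preserves masses and time integrals of the dissipation, and \eqref{upper} still holds with $M=L^7$. The hypotheses of Lemma \ref{lem_two} hold at each time of the rescaled interval $[-T_1/d^3,0]$. By that lemma and Lemma \ref{lem_diss}, the rescaled solution has $\int W(t;B_5)^2\,dt\le L^C$.

Since $T/2\le T_1/d^3\le L^{-q}$, for large $q$ we may apply Proposition \ref{prop_spread}. We use a cutoff equal to $1$ on $B_3\setminus B_{3/4}$ and supported in $B_4\setminus B_{1/2}$. In the original variables, we find mass at least $c\mu/L^4$ in $B_{4d}\setminus B_{d/2}$ on which
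\[
f\le L^Cd^{-3}(T_1/d^3)^{-3/2}\le L^{C+2q}T^{-3/2}.
\]
Here we used $d^{-3}\le\Lambda$. Having fixed $q$, we take $p_6$ so large that $\eps f\le1/2$ on this set. This proves \eqref{annulus}.

Finally, let $\rho=10^{-5}d$ and $\sigma=\mu/(L^5d)\ge1$. Then \eqref{goal} follows from \eqref{lowmass} and \eqref{annulus}. Moreover $L^{-3}d^3\le\tau\le d^3/4$, which gives the stated bounds on $\tau$ and $T'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
By the Pauli bound we may assume $\eps\le L^{-p_6-1}T_0^{3/2}$. We construct rescalings $f_j$ of $f$ around $(0,0)$, with time factors $\tau_j$, that satisfy \eqref{state} on $[-T_j/\tau_j,0]$ with constants $m_j$. Let $f_0$ be the rescaling by $(1,L)$, with $\tau_0=L$ and $m_0=2L^2$. As long as
\begin{equation}\label{continue}
T_j<L^{-q-1}\tau_j,
\end{equation}
we obtain $f_{j+1}$ from $f_j$ by Lemma \ref{lem_step}. Then
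\[
m_{j+1}=m_j+CL^5,\qquad\tau_{j+1}\le\tau_j/4,\qquad T_{j+1}\ge\min\big\{(1-L^{-2})T_j,\ L^{-q-1}\tau_{j+1}\big\}.
\]

We check that the lemma applies. Suppose \eqref{continue} holds for all indices up to $j\le L$. Then $T_j\ge(1-L^{-2})^jT_0\ge T_0/2$, $m_j\le L^7$ and $\tau_j\le4^{-j}L$. Consequently $T_j/\tau_j\ge e^{-2L}$, and
\[
\eps/\tau_j\le3L^{-p_6-1}\tau_j^{1/2}(T_j/\tau_j)^{3/2}\le L^{-p_6}(T_j/\tau_j)^{3/2}.
\]
Furthermore, \eqref{continue} and $T_0\ge e^{-L}$ force $j\le L/\log4$. So the construction stops at some $j\le L$.

At that index, Proposition \ref{prop_poly} applies to $f_j$ with $M=L^{q+7}$, and gives $\tau_jf(0,0)\le L^C$. Either $j=0$, or $\tau_j\ge L^{-C}T_{j-1}^{3/2}\tau_{j-1}^{-1/2}$. In both cases $\tau_j\ge L^{-C}T_0^{3/2}$.
\end{proof}

\subsection{Step 5: Proof of Theorem \ref{thm_bound}}
If $\eps>\eps_E$, the Pauli bound suffices, so let $\eps\le\eps_E$. We use only the mass and energy bounds and \eqref{bulk}, which hold at all times. We may therefore replace $f$ by $f(t_1+\cdot)$ with $t_1>0$, provided that our constants do not depend on $t_1$. Then
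\[
Z=\sup_{0<t\le1}t^2\|f(t)\|_{L^\infty}<\infty .
\]
Fix $0<t\le1$ and $v\in\R^3$. Choose $\kappa=\kappa(E)\le1$ with $\Lambda_E|B_{10^3\kappa}|\le1/(4E)$, and set
\[
R=\brak v,\qquad\tau=\max(t,1/R),\qquad\rho=\kappa\sqrt{\tau/R}\in[\kappa/R,\kappa].
\]
At every time the mass in $B_{R/2}(v)$ is at most $4E/R^2$. Together with \eqref{bulk}, this gives
\[
\int\frac{f_*}{\rho+|z|}\,dw\le\frac{2E}R+\frac{4E}{R^2\rho}\le\frac{C(E)}R,\qquad\int_{|z|\ge10^3\rho}\frac{F_*}{|z|}\,dw\ge\frac1{C(E)R}.
\]
Since $\tau\rho^{-2}=\kappa^{-2}R$, the rescaling by $(\rho,\tau)$ around $(t,v)$ is $L$-controlled on $[-t/(2\tau),0]$, with
\[
L=C(E)+2\log(2/t)+\log_+Z .
\]
Proposition \ref{prop_sharp} gives
\[
f(t,v)\le CL^p\tau^{1/2}t^{-3/2}\le CL^p\big(t^{-1}+R^{-1/2}t^{-3/2}\big).
\]
Multiplying by $t^2$ and taking the supremum, we find $Z\le C(E)(1+\log_+Z)^p$. Hence $Z\le C(E)$ and $L\le C(E)\log(e+1/t)$. Letting $t_1\to0$ proves the theorem for $t\le1$. Taking $t=1$ and $t_1$ arbitrary proves it for later times. \qed

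\section{Existence, Regularity and the Semiclassical Limit}\label{sec_ex}

\begin{proof}[Proof of Theorem \ref{thm_existence}]
Part (2) follows from Theorem \ref{thm_bound} and Lemma \ref{lem_reg}.

For the other parts, let $f^n$ be solutions with data $f_{in}^n\in\cA_{\eps_n}(2E)$, where either $\eps_n=\eps>0$ or $\eps_n\to\eps=0$. Assume that $f^n_{in}\to f_{in}$ in $L^1$ and $H_{\eps_n}[f_{in}^n]\to H_\eps[f_{in}]$. In both cases the ellipticity constants in the proof of Lemma \ref{lem_reg} are uniform for large $n$. By Theorem \ref{thm_bound}, so are the interior estimates. A subsequence therefore converges to some $f$, locally uniformly in $(0,\infty)\times\R^3$ with all velocity derivatives.

For $t>0$ the functions $f^n(t)$ are uniformly bounded and have bounded energy. So the coefficients and the entropies converge. Thus $f$ solves \eqref{LFD}, has bounded energy, and satisfies \eqref{main} and the entropy inequality. By \eqref{a_upper} and \eqref{main},
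\begin{equation}\label{a_int}
\int_0^t\|a[f^n(s)]\|_{L^\infty}\,ds\le C(E)(t+t^{1/3}),
\end{equation}
and the same holds for $f$. For $\phi\in C_c^\infty$, Lemma \ref{lem_mass} then gives $|\int\phi\,(f^n(t)-f^n_{in})|\le C(E,\phi)(t+t^{1/3})$, and this passes to the limit. The family $f(t)$ is uniformly integrable and tight, by \eqref{bulk} and the energy bound. So $f$ is weakly continuous in $L^1$, with $f(0)=f_{in}$.

Next, let $P$ be one of $1,v_i,|v|^2$, and let $R\ge1$. The second part of Lemma \ref{lem_mass} gives
\[
\Big|\frac d{dt}\int P\,\chi(v/R)f\Big|\le C(E)R^{-2}\|a[f]\|_{L^\infty}.
\]
Letting $R\to\infty$ and using \eqref{a_int} yields the conservation laws. So $f$ is a solution, which proves (3).

For $\eps>0$, \cite[Theorem 1.1]{GGZ} and \eqref{scaling} provide a solution whenever $0\le f_{in}\le1/\eps$, $f_{in}(1-\eps f_{in})\not\equiv0$ and $\brak v^3f_{in}\in L^1$. To prove (1) for $\eps>0$, apply the argument above to $f_{in}^n=f_{in}\one_{B_n}$. For $\eps=0$, take $\eps_n=1/(2n)$ and $f^n_{in}=(f_{in}\wedge n)\one_{B_n}$. In both cases the entropies converge by dominated convergence.
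\end{proof}

\section{Optimality of the Exponent}\label{sec_sharp}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Let $t_0$ be small, $\ell=\log(1/t_0)$, and
\[
f_{in}=\one_{B_1}+\ell^{-1}t_0^{-3/2}\one_{B_{\sqrt{t_0}}}.
\]
Then $\eps f_{in}\le1/2$, and $f_{in}\in\cA_\eps(E_0)$ for an absolute $E_0$. We show that the bump gains little energy before time $t_0$. By Theorem \ref{thm_bound}, there is $s=t_0^{1/4}\ell^C$ such that
\[
\int_0^{t_0}\|f(t)\|_{L^\infty}^{1/3}\,dt\le s^2 .
\]
Let $\rho=t_0^{1/5}$, which is much larger than $s$.

The function $\phi_x=\exp(-\brak{(v-x)/s})$ satisfies the hypotheses of Lemma \ref{lem_mass} with $\omega=Cs^{-2}\phi_x$. By \eqref{a_upper} and Gronwall's inequality, for $t\le t_0$ and $|x|\ge\rho/2$,
\[
\int\phi_xf(t)\le C\int\phi_xf_{in}\le Cs^3+Ce^{-\rho/(4s)}\le Cs^3 .
\]
So $g=f\one_{\{|v|\ge\rho\}}$ has mass at most $Cs^3$ in every ball of radius $s$. Split the integral defining $a[g]$ into the regions $|z|\le s$, $s<|z|\le1$ and $|z|>1$. This gives $\|a[g]\|_{L^\infty}\le C(s^2\|f\|_{L^\infty}^{1/3}+1)$, and hence
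\[
\int_0^{t_0}\!\!\int g\,a[f]=\int_0^{t_0}\!\!\int f\,a[g]\le C(s^4+t_0)\le Cs^4 .
\]
Now apply the second part of Lemma \ref{lem_mass} to $|v|^2\chi(v/\rho)$ and to $\chi(v/\rho)$. We obtain
\begin{align*}
\int|v|^2\chi(v/\rho)f(t_0)&\le C(t_0+\rho^5+s^4)\le Cs^4,\\
\int\chi(v/\rho)f(t_0)&\ge4/\ell-Cs^4\rho^{-2}\ge2/\ell .
\end{align*}
By Chebyshev's inequality, $f(t_0)$ has mass at least $1/\ell$ in a ball of radius $C\sqrt\ell\,s^2$. Therefore $\|f(t_0)\|_{L^\infty}\ge c\,\ell^{-5/2}s^{-6}\ge t_0^{-3/2}\ell^{-C}$.
\end{proof}

\end{document}
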